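\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Higher Spin Exchange in AdS and the O(N) Vector Model:\\
summation of the tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the exchange Witten graphs of the minimal bosonic higher spin (HS)
theory in $AdS_{d+1}$ over all even spins, for four external scalars and any
$d\geq3$. The graphs are kept complete, with their double-trace terms, and the
series is shown to converge in position space. Its value depends on the contact
polynomial of degree $l-1$ which enters the definition of a spin $l$ exchange.
When this polynomial is set to zero, the graphs add up exactly to the conformal
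partial waves of the HS currents, as Diaz and Dorn had hoped. For another
explicit choice the three channels, each with unit weight, give the four-point
function of the free O(N) model with no further quartic vertex. The tower of
each channel then has single-trace singularities in its own OPE only. At $d=3$
the series can be amputated term by term and gives the four-point function of
the critical model at order $1/N$.
\end{abstract}

%--------------------------------------------------------------------
\section{Introduction}

The singlet sector of the O(N) vector model is expected to be dual to a theory
of massless fields of all even spins in AdS \cite{KP,SS}. The four-point
function of the scalar bilinear is the first place where the whole spectrum
enters a single bulk computation, since every spin can be exchanged. Diaz and
Dorn \cite{DD} replaced each exchange graph by the conformal partial wave (CPW)
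of the dual current. They found that the free correlator is one half of the sum
of these CPWs over spins and channels. A Witten graph contains double-trace
terms besides the CPW, and they expressed the hope that these would cancel in
the complete tower.

The individual graphs were later computed in \cite{BEPS1}, and a quartic vertex
was defined in \cite{BEPS2} from the difference between the correlator and the
exchanges. Sleight and Taronna \cite{ST} turned the factor one half into an
argument against locality. If the double-trace terms are neglected, the
exchanges give twice the correlator, and the quartic vertex has to remove the
excess. Ponomarev \cite{Pon} pointed out that the neglected terms may themselves
sum to singular contributions. Sleight and Taronna also anticipated a
fine-tuned field frame without quartic vertex, in which the obstruction would
reappear as a divergent sum over spins, but they did not construct it. Neiman
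\cite{Nei} argued from the OPE behavior of the summed exchanges that the
obstruction is absent for a Euclidean boundary. Most recently, the $d=3$
correlator has been written in terms of all-spin kernels in Grassmannian and
momentum space \cite{DL,HKLM}. As noted in \cite{HKLM}, an identification of
such terms with bulk graphs requires a prescription for the contact terms. To
our knowledge, the sum of the complete graphs has not been evaluated with
control of its convergence.

Here we carry out this sum. We use the Mellin definition of an exchange graph,
in which the poles are fixed by the CPW and a polynomial of degree $l-1$ is left
free. For a one-parameter family of such polynomials the series over spins
converges and can be given in closed form. The three channels add up to $2$,
$3/2$ or $1$ times the correlator, depending on the parameter. The value $2$
comes with the cancellation hoped for in \cite{DD}. Our main result is obtained
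by combining the first two cases. It is a set of graphs whose sum is the
correlator itself, and for which the summation over spins creates no
single-trace singularity in a crossed channel.\footnote{Expansions in exchange
graphs are also provided by conformal dispersion relations, in two channels
\cite{CCH,PSZ,CMRS} or in three \cite{GSZ}. The idea of continuing a residue at
fixed crossed-channel variable, which we use at one value of our parameter, is
taken from there. We do not rely on these relations. The free correlator has no
Mellin amplitude in the ordinary sense \cite{Pon}, and our summation is done in
position space.}

In section 2 we recall the free correlator and write its CPWs as Gegenbauer
coefficients of one function. In section 3 we define the Witten graphs. Section
4 contains the summation and its consequences, and section 5 the passage to the
IR fixed point at $d=3$. The estimates and the longer computations are given in
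the appendices.

%--------------------------------------------------------------------
\section{The Free Correlator and its Partial Waves}

\subsection{Box Diagrams}

We use the conventions of \cite{DD}, with $\delta=d/2-1$, $r_{ij}=|x_i-x_j|^2$,
$\langle\varphi^a\varphi^b\rangle=\delta^{ab}r_{12}^{-\delta}$ and
$J=\varphi^a\varphi^a$. Throughout, $\delta\geq1/2$. In terms of
\begin{equation}
X=r_{12}r_{34},\qquad Y=r_{14}r_{23},\qquad Z=r_{13}r_{24},
\end{equation}
the cross-ratios are $u=X/Z$ and $v=Y/Z$, and the connected four-point function
of $J$ is the sum of three boxes,
\begin{equation}\label{free}
\G=16N(A+B+C),\qquad
A=(XZ)^{-\delta},\quad B=(XY)^{-\delta},\quad C=(YZ)^{-\delta}.
\end{equation}
A direct channel quantity is symmetric in $Y$ and $Z$. By ``crossed'' we mean
the sum of its two images under $X\leftrightarrow Y$ and $X\leftrightarrow Z$.

Let $P_l$ be the direct channel CPW of the current of even spin $l$ and
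dimension $2\delta+l$, multiplied by its squared fusion coefficient. From
\cite{DD}, its leading term for $u\to0$ and then $v\to1$ is
\begin{equation}\label{norm}
X^{2\delta}P_l\;\sim\;
32N\,\frac{(\delta)_l^2}{l!\,(2\delta-1+l)_l}\;u^\delta(1-v)^l .
\end{equation}
The result of \cite{DD} for the free theory reads
\begin{equation}\label{DDsum}
\sum_{l\ \mathrm{even}}P_l=16N(A+B),\qquad
\G=\frac12\Big(\sum_{l\ \mathrm{even}}P_l+\mbox{crossed}\Big).
\end{equation}

\subsection{CPWs as Gegenbauer Coefficients}

On the interval $0\leq y\leq1$ we introduce the weight and the polynomials
\begin{equation}
w(y)=[y(1-y)]^{\delta-1},\qquad g_l(y)={}_2F_1(-l,l+2\delta-1;\delta;y).
\end{equation}
The $g_l$ are Gegenbauer polynomials in $1-2y$, normalized by $g_l(0)=1$. They
are orthogonal and complete in $L^2(w\,dy)$, and they obey
$g_l(1-y)=(-1)^lg_l(y)$ and, for $\delta\geq1/2$, $|g_l|\leq1$ \cite{Sz}. We
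also need
\begin{gather}
\LL g_l=-l(l+2\delta-1)g_l,\qquad
\LL=y(1-y)\partial_y^2+\delta(1-2y)\partial_y,\\
h_l=\int_0^1 w\,g_l^2\,dy=
\frac{l!\,\Gamma(\delta)^2}{(2l+2\delta-1)\Gamma(l+2\delta-1)},
\end{gather}
where $h_0=\Gamma(\delta)^2/\Gamma(2\delta)$. In this notation
\begin{equation}\label{block}
P_l=\frac{32N}{h_l}\,X^{-\delta}\int_0^1dy\;w(y)\,g_l(y)\,
\big[(1-y)Y+yZ-y(1-y)X\big]^{-\delta}
\end{equation}
for $\sqrt X<\sqrt Y+\sqrt Z$. Formulas of this kind for CPWs of twist $d-2$ are
known, see e.g.\ \cite{DO11}. Appendix A contains a verification, including the
normalization.

The sum over spins is now a Gegenbauer series evaluated at the ends of the
interval. For a sufficiently regular function $K$,
\begin{equation}\label{endpoint}
\sum_{l\ \mathrm{even}}\frac{2}{h_l}\int_0^1dy\;w\,g_l\,K=K(0)+K(1).
\end{equation}
A sufficient condition is proved in appendix B. Applied to (\ref{block}), this
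gives (\ref{DDsum}) at once. We shall see that the complete Witten graphs have
the same form, with other functions $K$ which again do not depend on $l$.

%--------------------------------------------------------------------
\section{From CPWs to Witten Graphs}

\subsection{Mellin Amplitudes}

To a Mellin amplitude $M(a,b,c)$, with $a+b+c=2\delta$, one associates
\cite{Mack,Pen}
\begin{equation}\label{mellin}
\I[M]=\int\frac{da\,db}{(2\pi i)^2}\;\Gamma(a)^2\Gamma(b)^2\Gamma(c)^2\,
X^{-a}Y^{-b}Z^{-c}\,M(a,b,c).
\end{equation}
For a direct channel exchange of twist $2\delta$ the contours are vertical
lines with $\re a>\delta$, $\re b>0$ and $\re c>0$.

The residues of $M$ are read off from (\ref{block}). Define the polynomials of
degree $l$
\begin{equation}\label{q}
q_{l,m}(\beta)={}_3F_2(-l,\,l+2\delta-1,\,\beta;\;\delta,\,\delta+m;\;1).
\end{equation}
For $0<\re\beta<\delta+m$, Euler's Beta integral gives
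\begin{equation}\label{beta}
q_{l,m}(\beta)=\int_0^1dy\;w\,g_l\,f_{m,\beta},\qquad
f_{m,\beta}(y)=\frac{\Gamma(\delta+m)}{\Gamma(\beta)\Gamma(\gamma)}\,
y^{\beta-\delta}(1-y)^{\gamma-\delta},
\end{equation}
with $\gamma=\delta+m-\beta$. In particular $q_{l,m}(\beta)=q_{l,m}(\gamma)$ for
even $l$. Now write the bracket in (\ref{block}) as
$y(1-y)[Y/y+Z/(1-y)-X]$, expand in $X$, and apply the Mellin--Barnes formula to
$[Y/y+Z/(1-y)]^{-\delta-m}$. The result is
\begin{equation}\label{blockM}
P_l=\frac{32N}{h_l}\sum_{m\geq0}
\frac{X^{m-\delta}}{m!\,\Gamma(\delta)\Gamma(\delta+m)}
\int_{b+c=\delta+m}\frac{db}{2\pi i}\;
\Gamma(b)^2\Gamma(c)^2\,Y^{-b}Z^{-c}\,q_{l,m}(b).
\end{equation}
Thus the $q_{l,m}$ are the Mack polynomials of the current. The spin $l$
exchange graph, with the cubic coupling fixed by the three-point function, is
\begin{equation}\label{W}
W_l=\frac{32N}{h_l}\,\I[M_l],\qquad
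M_l=\sum_{m\geq0}\frac{\rho_m\,q_{l,m}(b)}{a-\delta+m}+R_{l-1}(a,b),
\end{equation}
where
\begin{equation}\label{rho}
\rho_m=\frac{1}{m!\,\Gamma(\delta)\Gamma(\delta+m)\Gamma(\delta-m)^2}
=O(m^{1-3\delta}).
\end{equation}
Here $R_{l-1}$ is a polynomial of total degree at most $l-1$, and $R_{-1}=0$.
This is the standard form of an exchange graph (\cite{CGP}, appendix A.3). The
polynomial is not determined by the on-shell coupling, and it represents contact
terms with at most $2l-2$ derivatives. We take (\ref{W}) as the definition of the
graphs, and we call a choice of $R_{l-1}$ for all $l$ a \emph{frame}.\footnote{At
$d=3$ the cubic scalar coupling vanishes and the bulk integral diverges. In that
case $W_0$ is the finite limit $d\to3$ studied in \cite{DD}.}

\subsection{A Family of Frames}

A residue can be continued away from its pole in many ways. For the leading pole
we use a real parameter $\lambda$, and for the descendants we use the symmetric
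variable $b-c$:
\begin{equation}\label{ED}
E_l^\lambda=\frac{\rho_0\,q_{l,0}\big(b+\lambda(a-\delta)\big)}{a-\delta},
\qquad
D_l=\sum_{m\geq1}
\frac{\rho_m\,q_{l,m}\big(\frac{\delta+m+b-c}{2}\big)}{a-\delta+m}.
\end{equation}
The exchange $b\leftrightarrow c$ maps $E_l^\lambda$ to $E_l^{1-\lambda}$ and
leaves $D_l$ invariant. The Bose symmetric amplitudes are therefore
\begin{equation}\label{Mlambda}
M_l^\lambda=\tfrac12\big(E_l^\lambda+E_l^{1-\lambda}\big)+D_l,
\qquad\lambda\geq\tfrac12 .
\end{equation}

All of them have the form (\ref{W}). Indeed, the argument of each $q_{l,m}$ in
(\ref{ED}) differs from $b$ by a multiple of $a-\delta+m$, so each term is changed
by a difference quotient of degree at most $l-1$. By (\ref{q}), the coefficient
of $\beta^j$ in $q_{l,m}$ is $O(m^{-j})$ at fixed $l$. The coefficients of the
difference quotient are then $O(1/m)$, and their sum with weight $\rho_m$
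converges.

The choice $\lambda=1/2$ is a pure sum over poles, with residues written in
terms of $b-c$ and no polynomial added. We call it the \emph{minimal} frame. At
$\lambda=1$ the leading residue is continued at fixed $b$ and at fixed $c$. An
affine combination of frames is again a frame, and the one of main interest is
\begin{equation}\label{Mstar}
M_l^*=2M_l^{1}-M_l^{1/2}
=\rho_0\,\frac{q_{l,0}(b)+q_{l,0}(c)-q_{l,0}\big(\frac{\delta+b-c}{2}\big)}
{a-\delta}+D_l .
\end{equation}
The scalar graph is the same in all frames. For the graviton one has
$M_2^*-M_2^{1/2}=\rho_0\frac{2\delta+1}{\delta^2(\delta+1)}(a-\delta)$.

%--------------------------------------------------------------------
\section{Summation of the Tower}

\subsection{The Sum in Closed Form}

The answer involves a single function,
\begin{equation}\label{Theta}
\Theta(x)=\frac{1}{\Gamma(\delta)^4}\int_{0<\re\sigma<\delta}
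\frac{d\sigma}{2\pi i\,\sigma}\;
\Gamma(\delta+\sigma)^2\Gamma(\delta-\sigma)^2\,x^{-\sigma}.
\end{equation}
Moving the contour across $\sigma=0$ and reflecting $\sigma$ gives
\begin{equation}\label{refl}
\Theta(x)+\Theta(1/x)=1 .
\end{equation}
The double poles at $\sigma=\delta+n$ show that the expansion at large $x$
contains only $x^{-\delta-n}$ and $x^{-\delta-n}\log x$, with $n=0,1,\dots$. So
$\Theta$ is a smoothed step, going from $1$ at $x=0$ to $0$ at infinity. At $d=3$
and $d=4$ it equals, respectively,
\begin{equation}
\frac1{\pi^2}\int_x^\infty\frac{\log s\;ds}{\sqrt s\,(s-1)}
\qquad\mbox{and}\qquad
\frac{1}{1-x}+\frac{x\log x}{(1-x)^2}.
\end{equation}

We can now state the summation formula. \emph{Let $d\geq3$ and
$1/2\leq\lambda<2$. For all $X,Y,Z>0$ the series
$T^\lambda=\sum_{l\ \mathrm{even}}W_l^\lambda$, taken in order of increasing
spin, converges, and}
\begin{equation}\label{main}
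T^\lambda=\begin{cases}
16N(A+B), & \frac12\leq\lambda<1,\\[3pt]
8N\big[A\,\big(1+\Theta(X/Z)\big)+B\,\big(1+\Theta(X/Y)\big)\big],
 & \lambda=1,\\[3pt]
8N(A+B), & 1<\lambda<2.
\end{cases}
\end{equation}
\emph{The convergence is absolute for $d>3$. For every $d\geq3$ the partial sums
obey}
\begin{equation}\label{bound}
\Big|\sum_{l\leq L,\ \mathrm{even}}W_l^\lambda\Big|\lesssim N\,\Omega,\qquad
\Omega=\frac{\max(X,Y,Z)^{1/4}}{\min(X,Y,Z)^{2\delta+1/4}}.
\end{equation}
The sign $\lesssim$ denotes an inequality up to a constant, which here depends
only on $d$ and $\lambda$.

\subsection{Derivation}

Consider one pole term, with $\beta=b+\lambda(a-\delta+m)$. The terms needed are
$m=0$ with $-1<\lambda<2$, and $m\geq1$ with $\lambda=1/2$. We choose the contour
with $\re b=\re c$ and $\re a$ just above $\delta$, so that (\ref{beta}) applies.
Then
\begin{equation}\label{K}
\I\Big[\frac{q_{l,m}(\beta)}{a-\delta+m}\Big]=\int_0^1dy\;w\,g_l\,K_m^\lambda,
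\qquad
K_m^\lambda(y)=\I\Big[\frac{f_{m,\beta}(y)}{a-\delta+m}\Big].
\end{equation}
To justify the change in the order of integration, let
$\nu=\max(|\im a|,|\im b|,|\im c|)$. Up to powers of $\nu$, the six Gamma
functions in (\ref{mellin}) decay as $e^{-2\pi\nu}$, while
$1/\Gamma(\beta)\Gamma(\gamma)$ grows as $e^{\pi|\im\beta|}$. The set $\nu\leq1$
is a hexagon whose vertices are the permutations of $(1,-1,0)$. Evaluating
$\im\beta$ on them gives
\begin{equation}\label{decay}
|\im\beta|\leq\max(1,|\lambda|,|1-\lambda|)\,\nu .
\end{equation}
For $-1<\lambda<2$ the integrand of $K_m^\lambda$ therefore decays exponentially.
This also permits all the contour shifts used below.

The kernels $K_m^\lambda$ do not depend on $l$. In appendix C we show that they
satisfy the condition for (\ref{endpoint}), with endpoint values
\begin{gather}
\rho_0K_0^\lambda(0)=B\,\chi(1-\lambda,X/Y),\qquad
\rho_0K_0^\lambda(1)=A\,\chi(\lambda,X/Z),\label{K0}\\
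K_m^{1/2}(0)=K_m^{1/2}(1)=0\qquad(m\geq1).\label{Km}
\end{gather}
Here $\chi(\mu,x)$ equals $1$ for $\mu>0$, $\Theta(x)$ for $\mu=0$, and $0$ for
$\mu<0$. The three cases arise because the value at $y=0$ comes from a pinch of
the contour between the single-trace pole $a=\delta$ and the double-trace pole
$c=0$. The pinch occurs only if $\lambda\leq1$.

By (\ref{Km}), each descendant level drops out of the sum over spins. Appendix D
shows that the sums over $l$ and $m$ can be interchanged, so the $D_l$ contribute
zero in total. It also establishes (\ref{bound}) and the absolute convergence for
$d>3$. Adding the contributions (\ref{K0}) of $E_l^\lambda$ and $E_l^{1-\lambda}$,
and using $\lambda>0$, we obtain
\begin{equation}
T^\lambda=8N\Big[A\,\big(1+\chi(1-\lambda,X/Z)\big)
+B\,\big(1+\chi(1-\lambda,X/Y)\big)\Big],
\end{equation}
which is (\ref{main}).

\subsection{Cancellation of the Double-Trace Terms}

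In the minimal frame, and more generally for $1/2\leq\lambda<1$, comparison with
(\ref{DDsum}) gives
\begin{equation}\label{cancel}
\sum_{l\ \mathrm{even}}\big(W_l^\lambda-P_l\big)=0,
\qquad\sqrt X<\sqrt Y+\sqrt Z .
\end{equation}
This is the cancellation hoped for in \cite{DD}. In these frames the tower of
graphs equals the tower of CPWs with no remainder.

Let $V=\G-(T+\mbox{crossed})$ be the amplitude which an additional quartic vertex
has to supply. Each box occurs in two channels, and with (\ref{refl}) we find
\begin{equation}
\begin{array}{c|ccc}
 & \frac12\leq\lambda<1 & \lambda=1 & 1<\lambda<2\\ \hline
T^\lambda+\mbox{crossed} & 2\,\G & \frac32\,\G & \G\\[2pt]
V & -\G & -\frac12\,\G & 0
\end{array}
\end{equation}
In the first column the relation found in \cite{ST} up to contact terms becomes
exact. In the last column the contact polynomials produce the factor one half of
(\ref{DDsum}).

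\subsection{Closure without a Quartic Vertex}

Each of the sums (\ref{main}) contains the power $Y^{-\delta}$, which signals
single-trace exchange in a crossed channel. The individual graphs are only
logarithmic in $Y$, so this singularity is created by the summation. It cancels
in the frame (\ref{Mstar}). Since $T^*=2T^1-T^{1/2}$, we have
\begin{equation}\label{Tstar}
T^*=\sum_{l\ \mathrm{even}}W_l^*
=16N\big[A\,\Theta(X/Z)+B\,\Theta(X/Y)\big].
\end{equation}
The box $B$ now receives the fraction $\Theta(X/Y)$ from the direct channel and
the fraction $\Theta(Y/X)$ from the channel $X\leftrightarrow Y$. The other boxes
are shared in the same way. By (\ref{refl}), \emph{for every $d\geq3$}
\begin{equation}\label{closure}
\boxed{\;\G=\sum_{l\ \mathrm{even}}\big(W_l^*+\mbox{crossed}\big)\;}
\end{equation}
\emph{with the convergence properties stated in section 4.1.} In contrast to
(\ref{DDsum}), the terms are complete Witten graphs and their weight is one.

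The OPE limits of (\ref{Tstar}) follow from the expansion of $\Theta$. For
$X\to0$ at fixed $Y$ and $Z$,
\begin{equation}\label{rem}
T^*-16N(A+B)=-16N\big[A\,\Theta(Z/X)+B\,\Theta(Y/X)\big]
\end{equation}
contains only $X^n$ and $X^n\log X$ with $n\geq0$. These are the powers belonging
to the double-trace twists $4\delta+2n$. For $Y\to0$ at fixed $X$ and $Z$, $T^*$
itself contains only $Y^n$ and $Y^n\log Y$, and likewise for $Z\to0$. The summed
tower therefore has the same OPE pattern as one exchange graph: it carries the
full single-trace contribution in its own channel and only double-trace powers in
the other two. This gives an exact realization, for all $d\geq3$, of the kind of
behavior argued for in \cite{Nei}. Equation (\ref{main}) shows that this behavior
depends on the frame.

It is easy to locate the point where (\ref{closure}) departs from the reasoning
of \cite{ST}. There the summed double-trace remainder is supposed to contain no
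single-trace singularity in any channel. Our remainder (\ref{rem}) does contain
$Y^{-\delta}$, with exactly the coefficient needed to cancel that power in the sum
of the CPWs.

%--------------------------------------------------------------------
\section{The IR Fixed Point at $d=3$}

At leading order in $1/N$ the critical model is obtained from the free one by a
Legendre transformation \cite{KW,KP}. Let $\alpha$ be its scalar of dimension 2,
normalized as in \cite{DD} by $\langle\alpha\alpha\rangle=r_{12}^{-2}$. Its
connected four-point function is
\begin{equation}\label{legendre}
\langle\alpha\alpha\alpha\alpha\rangle=
\mathcal A^{\otimes4}\big[\G+(\mathcal R+\mbox{crossed})\big],\qquad
\mathcal A=2\pi^2\sqrt N\,\langle JJ\rangle^{-1}.
\end{equation}
Here $\mathcal A$ amputates one leg, and $\mathcal R$ is the one-line-reducible
graph
\begin{equation}\label{R}
\mathcal R=-\int d^3x\,d^3x'\,\langle J(x_1)J(x_2)J(x)\rangle\,
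\langle JJ\rangle^{-1}(x,x')\,\langle J(x')J(x_3)J(x_4)\rangle .
\end{equation}
In appendix E we check that
\begin{equation}\label{RW}
\mathcal R=-W_0 .
\end{equation}

Amputation involves integrals over coincident points, so pointwise convergence of
(\ref{closure}) is not enough to apply it term by term. We therefore pass to
$S^3$, where $r_{ij}$ is the squared chordal distance and is bounded. At
$\delta=1/2$ the majorant in (\ref{bound}) obeys
\begin{equation}
\Omega\lesssim X^{-5/4}+Y^{-5/4}+Z^{-5/4}.
\end{equation}
The right-hand side is integrable on $(S^3)^4$, because $|x|^{-5/2}$ is locally
integrable in three dimensions. By dominated convergence, (\ref{closure}) holds
in $L^1$. The kernel $1/r_{12}$ has eigenvalues $2\pi^2/(j+1)$ on the spherical
harmonics of degree $j$. Hence $\mathcal A$ is a multiple of $\sqrt{1-\nabla^2}$,
and $\mathcal A^{\otimes4}$ is continuous on distributions. Inserting
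(\ref{closure}) and (\ref{RW}) into (\ref{legendre}) gives
\begin{equation}\label{IR}
\langle\alpha\alpha\alpha\alpha\rangle=
\sum_{l\geq2,\ \mathrm{even}}\mathcal A^{\otimes4}
\big(W_l^*+\mbox{crossed}\big),
\end{equation}
\emph{where the series converges in the sense of distributions on $(S^3)^4$.} The
same holds in the frames $1<\lambda<2$.

Up to normalization, amputation turns the bulk-to-boundary propagator of
dimension $\Delta_-=1$ into that of dimension $\Delta_+=2$ and leaves the bulk
vertices unchanged \cite{KW,HR,DD}. The terms of (\ref{IR}) are thus the exchange
graphs of the free case with the other boundary condition on the external legs.
The graph by graph relation between the two dualities is known \cite{HR,GY}. The
new point is that the infinite series converges. Equation (\ref{IR}) is the
counterpart, for complete graphs, of the IR expansion in CPWs proposed in
\cite{DD}. As there, the scalar exchange is absent.

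%--------------------------------------------------------------------
\section{Conclusion}

We have summed the HS exchange graphs in $AdS_{d+1}$ in closed form for all
$d\geq3$. In the minimal frame their double-trace terms cancel, and the three
channels give twice the free correlator. In the frame (\ref{Mstar}) they give the
correlator itself, and no tower develops a single-trace singularity in a crossed
channel. At $d=3$ the same graphs with $\Delta_+$ legs give the correlator of the
critical model. Neither the overcounting by a factor of two nor a divergence of
the spin sum at separated points is therefore forced by the spectrum and the
on-shell cubic couplings.

These results do not establish a local HS action. The number of derivatives in
the contact terms grows with the spin, and we have not shown that the polynomials
in (\ref{Mstar}) arise from local improvement terms of the cubic Fronsdal
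vertices. Moreover, when $X$ and $Y$ tend to zero at fixed ratio, a finite
fraction of the box $B$ remains in each of two towers. This limit is accessible
only for a Lorentzian boundary, and it is the natural place to look further for
the non-locality. Correlators with spinning external legs or more than four
points have not been treated here.

%--------------------------------------------------------------------
\appendix

\section{Integral Representation of the CPWs}

Put $u=z\bar z$ and $v=(1-z)(1-\bar z)$. After $y\to1-y$, the right-hand side of
(\ref{block}), multiplied by $X^{2\delta}$, becomes
\begin{equation}\label{Fint}
\frac{32N}{h_l}\int_0^1dy\;w\,g_l\,F,\qquad
F=\Big[\frac{z\bar z}{(1-yz)(1-y\bar z)}\Big]^\delta .
\end{equation}
The CPW is an eigenfunction of the Casimir operator \cite{DO03}
\begin{equation}
\mathcal D=z^2(1-z)\partial_z^2-z^2\partial_z+(z\leftrightarrow\bar z)
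+\frac{2\delta\,z\bar z}{z-\bar z}
\big[(1-z)\partial_z-(1-\bar z)\partial_{\bar z}\big]
\end{equation}
with eigenvalue $l(l+2\delta-1)-2\delta$. With $p=yz/(1-yz)$ and
$\bar p=y\bar z/(1-y\bar z)$, differentiation gives
\begin{equation}
\frac{\mathcal DF}{F}=-2\delta+\delta^2\Big(2-\frac1y\Big)(p+\bar p)
+\Big(1-\frac1y\Big)\big[\delta(\delta+1)(p^2+\bar p^2)+2\delta^2p\bar p\big].
\end{equation}
We have $y\partial_yF/F=\delta(p+\bar p)$, and the last square bracket equals
$y^2\partial_y^2F/F$. Hence $\mathcal DF=-(\LL+2\delta)F$. Since $\LL$ is
symmetric with respect to $w$, the integral (\ref{Fint}) has the required
eigenvalue.

It is also $u^\delta$ times a symmetric power series in $z$ and $\bar z$, which
by orthogonality starts at total degree $l$. The leading coefficient of $g_l$ is
$(2\delta-1+l)_l/(\delta)_l$ for even $l$, so
$\int w\,g_l\,y^l\,dy=h_l(\delta)_l/(2\delta-1+l)_l$. The term of degree $l$ is
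therefore a multiple of the coefficient of $y^l$ in $F$, which is the Gegenbauer
function of spin $l$. At $\bar z\to0$ it reproduces (\ref{norm}). The Casimir
equation fixes the higher terms, except for a possible admixture of the block
with the quantum numbers of the divergence of the current. That block has spin
$l-1$ and is odd under $Y\leftrightarrow Z$, whereas (\ref{block}) is even. This
proves (\ref{block}).

\section{Gegenbauer Series at the Endpoints}

Let $\|f\|$ be the norm in $L^2(w\,dy)$, and set
\begin{equation}
\hat f_l=\frac1{h_l}\int_0^1w\,g_l\,f\,dy,\qquad
\|f\|_*=\sum_{l\geq0}|\hat f_l| .
\end{equation}
Fix an integer $k>\delta/2$. For $f\in C^{2k}[0,1]$ and any $\Lambda\geq1$,
\begin{equation}\label{sob}
\|f\|_*\lesssim\Lambda^\delta\|f\|+\Lambda^{\delta-2k}\|\LL^kf\| .
\end{equation}
To see this, apply the Cauchy--Schwarz inequality separately to $l<\Lambda$ and
$l\geq\Lambda$, and use
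\begin{equation}
h_l^{-1}\lesssim(1+l)^{2\delta-1},\qquad
\sum_lh_l|\hat f_l|^2=\|f\|^2,\qquad
\sum_lh_l\,l^{4k}|\hat f_l|^2\leq\|\LL^kf\|^2 .
\end{equation}

Now let $K$ be smooth on $(0,1)$, with limits $K(0)$ and $K(1)$. Suppose that for
some $0<\eta\leq1$ and $\Omega>0$,
\begin{equation}\label{hyp}
|K(0)|\lesssim\Omega,\qquad
\big|(y\partial_y)^j\big(K(y)-K(0)\big)\big|\lesssim\Omega\,y^\eta
\qquad(0<y\leq\tfrac12,\ \ 0\leq j\leq2k),
\end{equation}
and that the same holds for $K(1-y)$. \emph{Then $\|K\|_*\lesssim\Omega$, and
(\ref{endpoint}) holds.}

By subtracting a linear function we may assume $K(0)=K(1)=0$. With a smooth
dyadic partition of unity, write $K=\sum_{i\geq0}\phi_i$, where $\phi_i$ is
supported in the region in which $y(1-y)$ is comparable to $2^{-i}$. This region
has $w$-measure $O(2^{-i\delta})$, and there each factor $\LL$ costs at most a
constant times $2^i$. Thus
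\begin{equation}
\|\phi_i\|\lesssim\Omega\,2^{-i\eta-i\delta/2},\qquad
\|\LL^k\phi_i\|\lesssim\Omega\,2^{ik-i\eta-i\delta/2}.
\end{equation}
Taking $\Lambda=2^{i/2}$ in (\ref{sob}) gives
$\|\phi_i\|_*\lesssim\Omega\,2^{-i\eta}$, which is summable over $i$. Because
$|g_l|\leq1$, the series $\sum_l\hat K_l\,g_l$ then converges uniformly on
$[0,1]$. By completeness and continuity its sum is $K$ everywhere. Adding the
values at $y=0$ and $y=1$, and using $g_l(0)+g_l(1)=1+(-1)^l$, we get
(\ref{endpoint}).

\section{Endpoint Values of the Kernels}

We verify (\ref{hyp}) for the kernels (\ref{K}), with $\Omega$ as in
(\ref{bound}). The substitution $y\to1-y$, $Y\leftrightarrow Z$ replaces
$\lambda$ by $1-\lambda$, so it is enough to study $y\to0$. Below,
$\epsilon<1/4$ is a sufficiently small positive number.

Suppose that a contour has $\re\beta>\delta$, that two of $\re a,\re b,\re c$ are
positive, and that the third is at least $-1/4$. On it we have
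$|X^{-a}Y^{-b}Z^{-c}|\leq\Omega$. The dependence on $y$ is
$y^{\beta-\delta}(1-y)^{\gamma-\delta}$, and $(y\partial_y)^j$ brings down only
polynomials in $\beta$, which are harmless by (\ref{decay}). The integral over
such a contour is thus $O(\Omega\,y^{\re\beta-\delta})$ for $y\leq1/2$, together
with its logarithmic derivatives. We call it a \emph{remainder}. It remains to
move each contour to such a position and collect the residues.

\paragraph{Descendants.} For $m\geq1$ and $\lambda=1/2$ the integrand is
holomorphic in the convex region $\re a>\max(0,\delta-m)$, $\re b>0$, $\re c>0$.
Take $\re a=\max(0,\delta-m)+\epsilon$ and $\re c=\epsilon$. Then
\begin{equation}
\re\beta-\delta=\tfrac12\big[\min(\delta+m,\,2m)-3\epsilon\big]>0 .
\end{equation}
The whole kernel is a remainder, which proves (\ref{Km}).

\paragraph{Leading pole.} For $m=0$ put $\sigma=a-\delta$ and $\mu=1-\lambda$.
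Then $b=\delta-\sigma-c$, $\gamma=c+\mu\sigma$, $\beta=\delta-\gamma$, and
\begin{equation}\label{K0int}
\rho_0K_0^\lambda(y)=\frac{1}{\Gamma(\delta)^3}\int\frac{d\sigma\,dc}{(2\pi i)^2}\;
\frac{\Gamma(\delta+\sigma)^2\Gamma(b)^2\Gamma(c)^2}
{\sigma\,\Gamma(\beta)\Gamma(\gamma)}\,
X^{-\delta-\sigma}Y^{-b}Z^{-c}\,y^{-\gamma}(1-y)^{-\beta}.
\end{equation}
The contour can be moved freely as long as $\sigma$, $b$ and $c$ have positive
real parts. A remainder requires $\re\gamma<0$.

For $\mu<0$, take $\re\sigma=\delta/2$ and $\re c=\epsilon$. Then $\re\gamma<0$
and no pole has been crossed. Hence $K_0^\lambda(0)=0$.

For $\mu=0$ we have $\gamma=c$, and the pole at $c=0$ is simple. Keep
$\re\sigma=\delta/2$ and move $\re c$ to $-\epsilon$. This leaves a remainder and
the residue
\begin{equation}
\frac{(1-y)^{-\delta}}{\Gamma(\delta)^4}\int\frac{d\sigma}{2\pi i\,\sigma}\,
\Gamma(\delta+\sigma)^2\Gamma(\delta-\sigma)^2X^{-\delta-\sigma}Y^{\sigma-\delta}
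=(1-y)^{-\delta}\,B\,\Theta(X/Y).
\end{equation}

For $\mu>0$, keep $\re c=\mu\epsilon/2$ and move $\re\sigma$ from $\epsilon$ to
$-\epsilon$. The new contour has $\re\gamma=-\mu\epsilon/2$ and gives a remainder.
The residue at $\sigma=0$, where $\beta=b=\delta-c$ and $\gamma=c$, is
\begin{equation}
\frac{X^{-\delta}}{\Gamma(\delta)}\int\frac{dc}{2\pi i}\,
\Gamma(\delta-c)\Gamma(c)\,[(1-y)Y]^{c-\delta}(yZ)^{-c}.
\end{equation}
Moving $\re c$ to $-\epsilon$ turns this into $(1-y)^{-\delta}B$ plus another
remainder.

In the last two cases the explicit term satisfies (\ref{hyp}), since $B$ and
$B\,\Theta(X/Y)$ are $O(\Omega)$. This proves (\ref{K0}).

\section{The Sum over Descendants}

At fixed $l$, formula (\ref{q}) bounds the polynomials in $D_l$ by a constant
times $(1+|b-c|)^l$, uniformly in $m$. By (\ref{rho}), the sum over $m$ therefore
commutes with the Mellin integral. The contribution of the descendants to a
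partial sum is then $16N\sum_{m\geq1}\rho_m\,s_{m,L}$, where
\begin{equation}
s_{m,L}=\sum_{l\leq L,\ \mathrm{even}}\frac2{h_l}\int_0^1w\,g_l\,K_m^{1/2}\,dy .
\end{equation}
For each $m$, appendices B and C show that $s_{m,L}\to0$ as $L\to\infty$, with
absolute convergence and a bound $O(\Omega)$. We need a bound at large $m$ which
is uniform in $L$.

On the contour $\re b=\re c$ we have $\beta=n+i\omega$, with $n=(\delta+m)/2$ and
$|\omega|\leq\nu$, and also $|a-\delta+m|\geq m$. Write $f=f_{m,\beta}$ and assume
$n\geq\delta+1+4k$. The product formula for the Gamma function gives
\begin{equation}\label{gam}
\frac{\Gamma(n)^2}{|\Gamma(n+i\omega)|^2}
=\prod_{j\geq0}\Big(1+\frac{\omega^2}{(n+j)^2}\Big)
\leq\frac{\sinh\pi\omega}{\pi\omega}\leq e^{\pi|\omega|}.
\end{equation}

\paragraph{The case $d>3$.} With $x=1-2y$, (\ref{gam}) and Stirling's formula give
$|f|\lesssim\sqrt n\,e^{\pi|\omega|}(1-x^2)^{n-\delta}$. Up to a constant,
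$\log f=(n-\delta+i\omega)\log(1-x)+(n-\delta-i\omega)\log(1+x)$. Its $j$-th
derivative is $O(Q^j)$ for $1\leq j\leq2k$, where
\begin{equation}
Q=(1+|\omega|)\,\frac{\sqrt n+n|x|}{1-x^2}.
\end{equation}
Hence $|\partial_x^jf|\lesssim Q^j|f|$. In $\|\partial_x^jf\|^2$ the total power
of $1-x^2$ is $2n-\delta-1-2j\geq n$, so this factor is at most $e^{-nx^2}$. The
Gaussian integral yields
\begin{equation}
\|\partial_x^jf\|\lesssim n^{1/4+j/2}(1+|\omega|)^j\,e^{\pi|\omega|},
\qquad0\leq j\leq2k .
\end{equation}
The operator $\LL^k$ has order $2k$ and polynomial coefficients. Taking
$\Lambda=\sqrt n$ in (\ref{sob}), we get
\begin{equation}
\|f\|_*\lesssim n^{1/4+\delta/2}(1+|\omega|)^{2k}e^{\pi|\omega|}.
\end{equation}
The growth in $\omega$ is integrable against the factor $e^{-2\pi\nu}$ of the
Mellin measure. Together with (\ref{rho}) this gives
\begin{equation}\label{dom1}
\rho_m\,\|K_m^{1/2}\|_*\lesssim\Omega\;m^{1/4-5\delta/2},
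\end{equation}
which is summable for $\delta>1/2$. The double series over $l$ and $m$ thus
converges absolutely.

\paragraph{The case $d=3$.} Put $y=\sin^2(\theta/2)$. Then $g_l=\cos l\theta$,
$h_0=\pi$, and $h_l=\pi/2$ for $l>0$. For even $L$,
\begin{equation}
\Big|\sum_{l\leq L,\ \mathrm{even}}\frac{2g_l}{h_l}\Big|
=\frac2\pi\,\frac{|\sin(L+1)\theta|}{\sin\theta}
\leq\frac{1}{\pi\sqrt{y(1-y)}} .
\end{equation}
Using (\ref{gam}) again,
\begin{equation}
\Big|\sum_{l\leq L,\ \mathrm{even}}2\hat f_l\Big|
\leq\frac{e^{\pi|\omega|}}{\pi}\,
\frac{\Gamma(2n)}{\Gamma(n)^2}\,\frac{\Gamma(n-\frac12)^2}{\Gamma(2n-1)}
\lesssim e^{\pi|\omega|},
\end{equation}
uniformly in $n$ and $L$. Hence
\begin{equation}\label{dom2}
\rho_m\,|s_{m,L}|\lesssim\Omega\;m^{-3/2}.
\end{equation}

In both cases dominated convergence gives $\sum_{m\geq1}\rho_m\,s_{m,L}\to0$.
The bounds (\ref{dom1}) and (\ref{dom2}), together with
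$\|K_m^\lambda\|_*\lesssim\Omega$ for the finitely many remaining kernels, prove
(\ref{bound}).

\section{Scalar Exchange at $d=3$}

At $\delta=1/2$ we have $\rho_m=(1/2)_m/(\pi^2m!)$ and $h_0=\pi$. The sum over
poles is a Beta integral, and
\begin{equation}\label{W0}
W_0=\frac{32N}{\pi^{5/2}}\;\I\Big[\frac{\Gamma(a-\frac12)}{\Gamma(a)}\Big].
\end{equation}
The two series of simple poles in $a$ are the CPW and its shadow, as found in
\cite{DD}. A boundary integral form of this graph is also discussed in
\cite{Nei}.

To evaluate (\ref{R}) we use $\langle JJ\rangle=2N/r_{12}$ and
$\langle JJJ\rangle=8N(r_{12}r_{13}r_{23})^{-1/2}$. The star-triangle relation
\begin{equation}
\int\frac{d^3x}{r_{1x}\,r_{2x}\,r_{3x}}=\frac{\pi^3}{(r_{12}r_{13}r_{23})^{1/2}}
\end{equation}
shows that $\langle JJ\rangle^{-1}$, applied to the last leg of
$\langle J(x_1)J(x_2)J(x)\rangle$, gives $4/(\pi^3r_{1x}r_{2x})$. Hence
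\begin{equation}
\mathcal R=-\frac{32N}{\pi^3\,r_{34}^{1/2}}
\int\frac{d^3x}{r_{1x}\,r_{2x}\,r_{3x}^{1/2}\,r_{4x}^{1/2}} .
\end{equation}
Symanzik's formula \cite{Sym} states that, for $\sum_i\delta_i=d$,
\begin{equation}
\int d^dx\prod_{i=1}^4\Gamma(\delta_i)\,r_{ix}^{-\delta_i}
=\pi^{d/2}\int\frac{d\delta_{12}\,d\delta_{14}}{(2\pi i)^2}
\prod_{i<j}\Gamma(\delta_{ij})\,r_{ij}^{-\delta_{ij}},
\qquad\sum_{j\neq i}\delta_{ij}=\delta_i .
\end{equation}
In our case $\delta_{12}=a$, $\delta_{34}=a-\frac12$, $\delta_{14}=\delta_{23}=b$
and $\delta_{13}=\delta_{24}=c$. The result is minus the right-hand side of
(\ref{W0}), which proves (\ref{RW}).

%--------------------------------------------------------------------
\end{document}
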